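\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}

\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{exmp}{Example}
\newtheorem{rem}{Remark}

\newcommand{\m}{\mathcal}
\newcommand{\s}{\mathscr}
\newcommand{\db}[1]{\llbracket #1 \rrbracket}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\FA}{\mathbf{FA}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\SP}{\mathbb{SP}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{frontmatter}
\title{Fibered prevarieties and large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bloomfield and Maruyama characterized the closure of a class of small prop-categories (hyperdoctrines) under its first-order consequence as $\mathbb{USP}$, and its closure under consequence in a fixed signature $Sg$ as $\mathbb{U}_{Sg}\SP$. We show that the first closure is just $\SP$. The result holds without their coherence conditions on quantifiers and equality, so it covers all Mostowski quantifiers, and the generating prop-categories may be large. For every infinite regular $\kappa$, we characterize closure under rules of size less than $\kappa$ by $\kappa$-complete reduced products. We also prove a Birkhoff theorem in which the homomorphic images are surjective. We then determine when a single signature captures the whole closure. For the logic of finite structures this happens if and only if there is an $\omega_1$-strongly compact cardinal. It happens for every set of small prop-categories if and only if $\delta$-strongly compact cardinals exist for all $\delta$, and for every class if and only if Vop\v{e}nka's principle holds. The large cardinals are already necessary for extensions of classical first-order logic.
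\end{abstract}
\end{frontmatter}

\section{Introduction}

A propositional logic can be studied through the class of algebras in which it is sound, and universal algebra describes these classes without reference to syntax. Rules of arbitrary size define the prevarieties, that is, the classes closed under subalgebras and products \cite{BH}. Finite rules define the prevarieties closed under ultraproducts \cite{Malcev,GL}, and rules without premises define those closed under quotients \cite{Birkhoff}.

For first-order logics, Bloomfield and Maruyama \cite{BM} let the prop-categories of Lawvere and Pitts \cite{Lawvere,Pitts} play the part of algebras, and they characterize two closure operators. The closure of a class of structures under its common theory is $\mathbb{HSP}$, where $\mathbb{H}$ takes images under arbitrary morphisms \cite[Theorem 7]{BM}. The closure of a class of prop-categories under its consequence relation is $\mathbb{U}_{Sg}\SP$ if the signature $Sg$ is fixed, in analogy with a theorem of Blok and J\'onsson \cite{BJ}, and it is $\mathbb{USP}$ if all signatures are allowed \cite[Theorems 8 and 9]{BM}. Here $\mathbb{U}$ adds each prop-category all of whose classifying sub-prop-categories are already in the class, and $\mathbb{U}_{Sg}$ does the same using only $Sg$-theories.

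Three issues remain. (1) The operator $\mathbb{U}$ refers to theories, so the characterization is not purely algebraic. (2) The prop-categories must satisfy two coherence conditions, which exclude quantifiers such as ``there exist uncountably many''. For the $\mathbb{USP}$ theorem they must also be small, which excludes the usual semantics over $\Set$. (3) The results do not say whether the two closures of a given class agree once $Sg$ is large enough.

Theorem \ref{thm:SP} settles (1) and (2). Let $\m{X}$ be any class of prop-categories, of any size and with no coherence conditions. The small prop-categories validating the rules valid in $\m{X}$ are exactly the members of $\SP(\m{X})$. If only rules of size less than $\kappa$ are considered, one replaces products by $\kappa$-complete reduced products. For finite rules this gives Mal'cev's operator $\SP\mathbb{P}_{\mathrm{u}}$. Theorem \ref{thm:QSP} treats rules without premises, and identifies the closure obtained when $\mathbb{H}$ is restricted to surjective morphisms, as it is in Birkhoff's theorem. For this theorem, and for the $\mathbb{HSP}$ theorem of \cite{BM}, we show that the coherence conditions cannot be dropped.

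Issue (3) depends on set theory. Call $\m{X}$ bounded if the rules of a single signature suffice to define $\SP(\m{X})$. Theorem \ref{thm:LC} gives three exact answers:
\begin{center}
\begin{tabular}{l|l}
Boundedness of & is equivalent to \\ \hline
the prop-category of finite sets & some cardinal is $\omega_1$-strongly compact \\
every set of small prop-categories & for all $\delta$, some cardinal is $\delta$-strongly compact \\
every class of prop-categories & Vop\v{e}nka's principle
\end{tabular}
\end{center}
All three lower bounds are proved for extensions of classical first-order logic. The last needs only one sort and binary relation symbols. By contrast, there are just two prevarieties of Boolean algebras.

The proofs of Theorems \ref{thm:SP} and \ref{thm:QSP} adapt the classical methods of diagrams, reduced products and free algebras; see \cite{MRW} for a recent account of prevarieties and their compactness. For small prop-categories satisfying the coherence conditions, the redundancy of $\mathbb{U}$ can also be extracted from Proposition 1 and the proof of Theorem 8 in \cite{BM}. The closest precedents for Theorem \ref{thm:LC} are the following. Ad\'amek \cite{Adamek} related Vop\v{e}nka's principle to the number of variables needed to axiomatize a prevariety, and Makowsky \cite{Makowsky} characterized it by the compactness of abstract logics. Bagaria and Magidor \cite{BMag1,BMag2} studied $\delta$-strongly compact cardinals through group radicals and products of Lindel\"of spaces. Feller and Holy \cite{FH} characterized them by the compactness of homomorphisms into relational structures of bounded size.

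Our upper bounds, and our way of extracting ultrafilters, follow that literature. The new difficulty is in the lower bounds. The language is fixed, and a structure in a prop-category may interpret a sort as a set of tuples, a function symbol as a tuple of terms and a relation symbol as any available predicate. We therefore construct prop-categories that are rigid under all such interpretations, starting from rigid graphs \cite{VPH,PT} and from the abelian groups of Prze\'zdziecki \cite{Prz}.

\section{First-Order Logics and Prop-Categorical Semantics}

This section recalls the syntax and semantics of \cite{BM}, except that Conditions 5 and 6 below are not part of the definition of a prop-category. We work in von Neumann--Bernays--G\"odel set theory with global choice.

A \textbf{language} $\s{L}$ is a set of quantifier symbols and finitary connectives, including a constant $e$ and a binary connective $\otimes$. A \textbf{signature} $Sg$ is a set of sorts, typed function symbols and typed relation symbols. A \textbf{context} $\Gamma$ is a finite list of distinct typed variables. Formulas are built from atoms $R(M_1,\dots,M_n)$ and $M=_\sigma N$ by connectives and by quantifiers $\Omega_{x:\sigma}$, each binding one variable. An \textbf{assertion} is an equation $M=N\ [\Gamma]$ or a sequent $\phi_1,\dots,\phi_n\vdash\psi\ [\Gamma]$, and a \textbf{theory} is a set of assertions. There are at most $|Sg|+|\s{L}|+\aleph_0$ assertions over $Sg$.

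A \textbf{prop-category} $\bA=(\m{C},P)$ is a locally small category $\m{C}$ with designated finite products, together with a contravariant functor $P$ from $\m{C}$ to posets. We write $f^*$ for $P(f)$ and call the elements of $P(c)$ \textbf{predicates}. The following structure is required.
\begin{enumerate}
\item Each $P(c)$ is an algebra for the connectives, and each $f^*$ is a homomorphism.
\item Each object $c$ has a designated predicate $Eq_c\in P(c\times c)$.
\item Each quantifier $\Omega$ has maps $\Omega_{b,c}\colon P(b\times c)\to P(b)$, natural in $b$.
\item Each $(P(c),\otimes,e)$ is a monoid.
\end{enumerate}
The class $\FA$ of \cite{BM} consists of the prop-categories that also satisfy two coherence conditions.
\begin{enumerate}
\setcounter{enumi}{4}
\item $\Omega_{b,1}\circ\pi_1^*=id$ and $\Omega_{b,c\times d}\circ\alpha^*=\Omega_{b,c}\circ\Omega_{b\times c,d}$, where $\alpha$ is the associativity isomorphism.
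\item $Eq_1=e$ and $Eq_{c\times d}=q_1^*Eq_c\otimes q_2^*Eq_d$, where $q_1,q_2$ project $(c\times d)^2$ to $c^2$ and $d^2$.
\end{enumerate}
For example, the powerset prop-category $(\Set,\s{P})$ with any Mostowski quantifier satisfies Conditions 1--4, but usually not Condition 5 \cite[Example 3]{BM}.

A prop-category is \textbf{small} if its objects form a set. Its cardinality $|\bA|$ is then the total number of objects, morphisms and predicates. A class of possibly large prop-categories means a class-indexed family.

An \textbf{$Sg$-structure} $S$ in $\bA$ interprets sorts as objects, function symbols as morphisms and relation symbols as predicates of the appropriate types. A context denotes the product of its sorts. Terms are interpreted by projections and composition, and connectives by the operations of $P\db{\Gamma}$. The remaining clauses are
\begin{gather*}
\db{R(M_1,\dots,M_n)}=\langle\db{M_1},\dots,\db{M_n}\rangle^*\db{R},\qquad
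\db{M=_\sigma N}=\langle\db{M},\db{N}\rangle^*Eq_{\db{\sigma}},\\
\db{\Omega_{x:\sigma}\phi\ [\Gamma]}=\Omega_{\db{\Gamma},\db{\sigma}}\db{\phi\ [\Gamma,x:\sigma]},
\end{gather*}
where $\db{\Gamma,x:\sigma}$ is canonically identified with $\db{\Gamma}\times\db{\sigma}$. The structure \textbf{satisfies} an equation if its two sides denote the same morphism, and a sequent if $\db{\phi_1}\otimes\dots\otimes\db{\phi_n}\le\db{\psi}$. We write $\Th(S)$ for the set of assertions it satisfies.

A \textbf{rule} is a triple $(Sg,T,a)$, where $T$ is an $Sg$-theory and $a$ is an $Sg$-assertion. It is \textbf{valid} in $\bA$ if every $Sg$-structure in $\bA$ satisfying $T$ satisfies $a$. The logic $\vDash_{\m{X}}$ of a class $\m{X}$ consists of the rules valid in every member of $\m{X}$. A rule has \textbf{size less than $\kappa$} if $|Sg|,|T|<\kappa$. The signature must be counted, since a function symbol that does not occur in $T$ or $a$ still requires a hom-set to be nonempty. A \textbf{subrule} of $(Sg,T,a)$ is a rule $(Sg',T',a)$ with $Sg'\subseteq Sg$ and $T'\subseteq T$. By taking reducts, a rule is valid whenever one of its subrules is.

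A \textbf{morphism} $F\colon(\m{C},P)\to(\m{D},Q)$ is a functor preserving finite products, together with a natural family of monotone homomorphisms $P(c)\to Q(Fc)$, also written $F$, such that
\begin{equation}\label{eq:mor}
F(\Omega_{b,c}\,r)=\Omega_{Fb,Fc}\,(\gamma_{b,c}^{-1})^*Fr
\qquad\text{and}\qquad
F(Eq_c)=\gamma_{c,c}^*\,Eq_{Fc}.
\end{equation}
Here $\gamma_{b,c}=\langle F\pi_1,F\pi_2\rangle\colon F(b\times c)\to Fb\times Fc$. It is an \textbf{embedding} (a sub-prop-morphism in \cite{BM}) if it is faithful and reflects the order on each $P(c)$. It is \textbf{onto} if it is surjective on objects, full, and surjective on each $P(c)$.

A morphism $F$ sends a structure $S$ to a structure $F(S)$, which interprets $\sigma$ as $F(S\db{\sigma})$. Let $u_\Gamma\colon F(S)\db{\Gamma}\to F(S\db{\Gamma})$ be the canonical isomorphism. Then $F(S)$ interprets symbols $f$ and $R$ with argument list $\Gamma$ as $F(S\db{f})\circ u_\Gamma$ and $u_\Gamma^*F(S\db{R})$. The next lemma is essentially \cite[Theorem 4]{BM}. We recall the argument, which uses only Conditions 1--4.

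\begin{lem}\label{lem:transport}
$\Th(S)\subseteq\Th(F(S))$, with equality if $F$ is an embedding. Hence a rule valid in $\bA$ is valid in every prop-category that embeds in $\bA$.
\end{lem}
\begin{proof}
It suffices to show that $F(S)\db{M}=F(S\db{M})\circ u_\Gamma$ and $F(S)\db{\phi}=u_\Gamma^*F(S\db{\phi})$ for terms and formulas in context $\Gamma$. We use induction. Terms are handled by preservation of products, atoms by naturality and the second equation in \eqref{eq:mor}, and connectives by the homomorphism property. For a quantifier, put $b=S\db{\Gamma}$, $c=S\db{\sigma}$ and $r=S\db{\phi\ [\Gamma,x:\sigma]}$. By \eqref{eq:mor} and Condition 3,
\[
u_\Gamma^*F(\Omega_{b,c}\,r)=\Omega_{F(S)\db{\Gamma},Fc}\,\bigl(\gamma_{b,c}^{-1}\circ(u_\Gamma\times id)\bigr)^*Fr,
\]
and $\gamma_{b,c}^{-1}\circ(u_\Gamma\times id)=u_{\Gamma,x:\sigma}$.
\end{proof}

\section{Basic Constructions}

In this section we construct reduced products and diagrams. Throughout, $\kappa$ is an infinite regular cardinal or the symbol $\infty$, which exceeds every cardinal.

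A \textbf{strict sub-prop-category} of $\bA$ is a collection of objects, morphisms and predicates with the induced order, closed under all the operations of $\bA$. These include the designated products, projections, pairings and maps to $1$. Its inclusion is an embedding, and it lies in $\FA$ if $\bA$ does. The operations are finitary, so every structure in $\bA$ lies in a small strict sub-prop-category.

Let $(\bA_i)_{i\in I}$ be a set-indexed family and $\m{F}$ a filter on $I$, possibly improper. The \textbf{reduced product} $\prod_{\m{F}}\bA_i$ has as objects all families $c=(c_i)_{i\in I}$. A morphism $c\to d$ is the germ of a family $(f_i\colon c_i\to d_i)_{i\in J}$ with $J\in\m{F}$, where two families have the same germ if they agree on a member of $\m{F}$. Predicates on $c$ are germs of families $(r_i\in P_i(c_i))_{i\in J}$. All operations act coordinatewise, and $r\le r'$ means that $r_i\le r'_i$ for almost all $i$.

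The laws of a category with designated products and Conditions 1--6 are equations between finitely many operations, so they pass from the factors to germs. The same holds for the order axioms and the monotonicity of each $f^*$. For $\m{F}=\{I\}$ we obtain the \textbf{product}, and for an ultrafilter an \textbf{ultraproduct}. When $\kappa=\infty$, a $\kappa$-complete reduced product will mean a product.

A \textbf{system} for $Sg$ is a family of $Sg_i$-structures $S_i$ in $\bA_i$, where each $Sg_i\subseteq Sg$ contains all the sorts and each symbol belongs to $Sg_i$ for almost all $i$. Taking germs turns a system into an $Sg$-structure in $\prod_{\m{F}}\bA_i$. Every $Sg$-structure there arises in this way, by choosing a representative for each symbol.

\begin{lem}\label{lem:los}
The structure given by a system satisfies $a$ if and only if, for almost all $i$, $a$ is an $Sg_i$-assertion satisfied by $S_i$. A rule of size less than $\kappa$ that is valid in every factor is valid in every $\kappa$-complete reduced product.
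\end{lem}
\begin{proof}
By induction, each term or formula denotes the germ of its interpretations in the $S_i$. This gives the first claim. Now let $(Sg,T,a)$ have size less than $\kappa$, and suppose that the structure given by a system satisfies $T$. By $\kappa$-completeness, for almost all $i$ we have both $Sg_i=Sg$ and $T\subseteq\Th(S_i)$. Each such $S_i$ satisfies $a$.
\end{proof}

\begin{lem}\label{lem:real}
Let $T$ and $N$ be sets of $Sg$-assertions. Suppose that for no $a\in N$ does $(Sg,T,a)$ have a subrule of size less than $\kappa$ valid in $\m{X}$. Then some $\kappa$-complete reduced product of members of $\m{X}$ contains a $T$-model satisfying no member of $N$. If $\kappa=\omega$, some product of ultraproducts of members of $\m{X}$ also contains such a model.
\end{lem}
\begin{proof}
If $\kappa=\infty$, choose a structure refuting $(Sg,T,a)$ for each $a\in N$ and take the product.

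Otherwise, let $I$ be the set of subrules of size less than $\kappa$ of the rules $(Sg,T,a)$ with $a\in N$. For each $i\in I$ choose $\bA_i\in\m{X}$ and a structure $S_i$ in $\bA_i$ refuting $i$. Interpret any missing sorts as $1$. For $w\subseteq Sg\cup T$ with $|w|<\kappa$, let $I_w$ be the set of $i\in I$ that include every element of $w$ among their symbols and premises. Since $\kappa$ is regular, the sets $I_w$ generate a $\kappa$-complete filter $\m{F}$.

The $S_i$ form a system, and by Lemma \ref{lem:los} the resulting structure satisfies $T$. For each $a\in N$, every $I_w$ contains a rule $i$ with conclusion $a$, and $S_i$ fails $a$. So the resulting structure fails $a$.

For $\kappa=\omega$, apply this construction to each singleton $\{a\}\subseteq N$. The filter is then proper and every $S_i$ fails $a$, so we may replace the filter by an ultrafilter extending it. Now take the product over $a\in N$.
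\end{proof}

Let $\bD=(\m{D},Q)$ be small. The signature $Sg_{\bD}$ has a sort for each object, a unary function symbol for each morphism and a unary relation symbol for each predicate. It also has a constant $\ast$ of sort $1$ and binary function symbols $p_{b,c}\colon b,c\to b\times c$. The \textbf{canonical structure} in $\bD$ interprets $\ast$ and $p_{b,c}$ as identity morphisms and every other symbol as itself. Its theory is the \textbf{diagram} $\Diag(\bD)$.

\begin{lem}\label{lem:diag}
Let $S$ be a model of $\Diag(\bD)$ in $\bA$. Then $Fc=S\db{c}$, $Ff=S\db{f}$ and $Fr=S\db{r}$ define a morphism $F\colon\bD\to\bA$. If $\Th(S)=\Diag(\bD)$, then $F$ is an embedding.
\end{lem}
\begin{proof}
Each assertion mentioned below holds in the canonical structure, and hence in $S$. The equations $id_c(x)=x$ and $(g\circ f)(x)=g(f(x))$ make $F$ a functor. The equation $x=\ast\ [x:1]$ shows that $F1$ is isomorphic to $1$. The equations
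\[
\pi_1(p_{b,c}(x,y))=x,\qquad \pi_2(p_{b,c}(x,y))=y,\qquad p_{b,c}(\pi_1(z),\pi_2(z))=z
\]
say that $S\db{p_{b,c}}$ is inverse to $\gamma_{b,c}$. Thus $F$ preserves finite products.

The sequents $r(x)\vdash r'(x)$, for $r\le r'$, give monotonicity. Naturality and preservation of each connective $\Diamond$ follow from
\[
(f^*r)(x)\dashv\vdash r(f(x)),\qquad (\Diamond(r_1,\dots,r_n))(x)\dashv\vdash\Diamond(r_1(x),\dots,r_n(x)).
\]
The two equations in \eqref{eq:mor} are the interpretations of
\[
(\Omega_{b,c}\,r)(x)\dashv\vdash\Omega_{y:c}\,r(p_{b,c}(x,y)),\qquad Eq_c(z)\dashv\vdash\pi_1(z)=_c\pi_2(z).
\]

Finally, suppose $\Th(S)=\Diag(\bD)$. If $f,g$ are parallel and $Ff=Fg$, then $f(x)=g(x)$ is in $\Diag(\bD)$, so $f=g$. Likewise $Fr\le Fr'$ implies $r\le r'$.
\end{proof}

Conditions 5 and 6 are not needed here because the diagram treats $c\times d$ as a sort in its own right. Quantification over $c\times d$ is never reduced to quantification over $c$ and $d$.

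\section{Algebraic Characterizations of Logical Closure Operators}

We first characterize closure under rules of each size, and then closure under rules without premises.

Let $\SP_\kappa(\m{X})$ be the class of small prop-categories that embed in a $\kappa$-complete reduced product of members of $\m{X}$, and write $\SP$ for $\SP_\infty$. Let $\SP\mathbb{P}_{\mathrm{u}}(\m{X})$ be the class of small prop-categories that embed in a product of ultraproducts of members of $\m{X}$.

\begin{thrm}\label{thm:SP}
Let $\m{X}$ be any class of prop-categories and $\bD$ a small prop-category. Then $\bD$ validates every rule of size less than $\kappa$ valid in $\m{X}$ if and only if $\bD\in\SP_\kappa(\m{X})$. In particular, $\vDash_{\m{X}}$ is sound in $\bD$ if and only if $\bD\in\SP(\m{X})$. Moreover, $\SP_\omega(\m{X})=\SP\mathbb{P}_{\mathrm{u}}(\m{X})$.
\end{thrm}
\begin{proof}
By Lemmas \ref{lem:transport} and \ref{lem:los}, members of $\SP_\kappa(\m{X})$ validate the stated rules, and members of $\SP\mathbb{P}_{\mathrm{u}}(\m{X})$ validate the finite ones.

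Conversely, suppose $\bD$ validates the stated rules. Put $T=\Diag(\bD)$, and let $N$ be the set of $Sg_{\bD}$-assertions outside $T$. For $a\in N$, every subrule of $(Sg_{\bD},T,a)$ is refuted in $\bD$ by a reduct of the canonical structure. So no such subrule of size less than $\kappa$ is valid in $\m{X}$. Lemma \ref{lem:real} provides a structure with theory exactly $T$ in a $\kappa$-complete reduced product of members of $\m{X}$. When $\kappa=\omega$, it also provides one in a product of ultraproducts. Lemma \ref{lem:diag} turns these structures into embeddings of $\bD$.
\end{proof}

Thus $\mathbb{U}$ can be omitted from \cite[Theorem 9]{BM}. Also, a class of small prop-categories is defined by rules exactly when it is closed under $\mathbb{S}$ and $\mathbb{P}$, and by finite rules exactly when it is also closed under ultraproducts.

\begin{rem}\label{rem:own}
For $\kappa=\infty$ the proof uses only rules over $Sg_{\bD}$. Hence $\bD\in\SP(\m{X})$ as soon as $\bD$ validates the $Sg_{\bD}$-rules valid in $\m{X}$.
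\end{rem}

\begin{rem}
A large prop-category validates a rule if and only if all its small strict sub-prop-categories do. So Theorem \ref{thm:SP} also describes the large members of each closure. For these, the passage to small parts cannot be avoided. Indeed, $(\Set,\s{P})$ validates every rule valid in its small strict sub-prop-categories. But it embeds in no product of a set of them, since its posets of predicates are arbitrarily large.
\end{rem}

For the next theorem we work in $\FA$ and fix a signature $Sg_0$. A \textbf{schema} is a pair $(Sg,a)$, where $Sg\supseteq Sg_0$ and $a$ is an $Sg$-assertion. An $Sg_0$-structure \textbf{satisfies} the schema if all its expansions to $Sg$, in the same prop-category, satisfy $a$.

For a class $\m{Y}$ of $Sg_0$-structures, $\SP(\m{Y})$ consists of the structures $S$ in small members of $\FA$ such that $E(S)$ is a product of members of $\m{Y}$ for some embedding $E$. The class $\mathbb{HSP}(\m{Y})$ of \cite{BM} is formed by taking images $F(S)$ under arbitrary morphisms. We write $\mathbb{QSP}(\m{Y})$ for the class of images of members of $\SP(\m{Y})$ under onto morphisms.

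We use the following facts from \cite[Theorems 1, 2 and 5]{BM}. Let $T$ be the theory of a structure in a member of $\FA$. There is a small \textbf{classifying prop-category} $\bA_T\in\FA$ whose objects are contexts, and whose morphisms and predicates are tuples of terms and formulas modulo $T$. It contains a structure $G$ with $\Th(G)=T$. For every $T$-model $S$ in $\bA\in\FA$, interpretation in $S$ is a morphism $\overline{S}\colon\bA_T\to\bA$ with $\overline{S}(G)=S$.

\begin{thrm}\label{thm:QSP}
Let $\m{Y}$ be a class of $Sg_0$-structures in members of $\FA$, and let $S$ be an $Sg_0$-structure in a small $\bD\in\FA$. Then $S$ satisfies every schema satisfied throughout $\m{Y}$ if and only if $S\in\mathbb{QSP}(\m{Y})$.
\end{thrm}
\begin{proof}
An expansion of a product is a product of expansions, so products preserve schemata. An embedding $E$ sends expansions of a structure $S'$ to expansions of $E(S')$ and reflects satisfaction. So schemata pass from $E(S')$ to $S'$.

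Now let $F$ be onto, and let $S''$ be an expansion of $F(S')$. Choose an $F$-preimage of each new sort. Then choose preimages of $S''\db{f}\circ u_\Gamma^{-1}$ and $(u_\Gamma^{-1})^*S''\db{R}$ for the new function and relation symbols. This defines an expansion of $S'$ whose image is $S''$. By Lemma \ref{lem:transport}, schemata pass from $S'$ to $F(S')$.

Conversely, suppose $S$ satisfies the schemata of $\m{Y}$. Extend $Sg_0$ by a sort for each object of $\bD$. Then, for each list of sorts $\Gamma$ and each sort $\tau$, add a symbol for every morphism $\db{\Gamma}\to\db{\tau}$ and every predicate on $\db{\Gamma}$. Call the resulting signature $Sg$, and let $S^+$ be the evident expansion of $S$. Let $T$ be the set of $a$ such that $(Sg,a)$ is satisfied throughout $\m{Y}$. Then $S^+$ is a $T$-model.

For each $Sg$-assertion $a\notin T$, choose an expansion of a member of $\m{Y}$ that fails $a$. The product $S^\times$ of these expansions has theory exactly $T$, so $\overline{S^\times}$ is an embedding. The $Sg_0$-reduct of $G$ is therefore in $\SP(\m{Y})$. The morphism $\overline{S^+}\colon\bA_T\to\bD$ is onto by the choice of $Sg$, and it sends this reduct to $S$.
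\end{proof}

When $Sg_0$ is empty, a structure is just a prop-category. Theorem \ref{thm:QSP} then says that $\mathbb{QSP}$ is closure under common theorems, taken over all signatures.

\begin{exmp}
The operators $\mathbb{QSP}$ and $\mathbb{HSP}$ differ. Let $\m{Y}$ consist of the standard model of arithmetic in $(\Set,\s{P})$. Let $S$ be an elementarily equivalent nonstandard model, placed in a small strict sub-prop-category that has the set of standard elements as a predicate. Then $S\in\mathbb{HSP}(\m{Y})$ by \cite[Theorem 7]{BM}. But $S$ fails the induction schema for a new relation symbol, so $S\notin\mathbb{QSP}(\m{Y})$.
\end{exmp}

\begin{exmp}
Condition 5 cannot be dropped from Theorem \ref{thm:QSP} or from \cite[Theorem 7]{BM}. Add a quantifier $\Omega$ to the classical language and take $Sg_0=\emptyset$. Let $\m{X}$ consist of the classifying prop-categories of the least theories of the minimal logic $\m{L}^m$ of \cite{BM}, one for each signature. The schemata satisfied throughout $\m{X}$ are theorems of $\m{L}^m$. They hold in all prop-categories, because the soundness of $\m{L}^m$ uses only Conditions 1--4.

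In a member of $\m{X}$ the only terminal object is the empty context, and quantification over it is the identity. Hence $\Omega_{1,1}(e)=e$ in every member of $\SP(\m{X})$. Let $\bD$ be the powerset prop-category on the hereditarily finite sets, with $\Omega$ read as ``there exist uncountably many''. For terminal $t$ in $\bD$ we have $\Omega_{t,t}(e)=\emptyset\ne e$. By \eqref{eq:mor}, no member of $\SP(\m{X})$ has any morphism to $\bD$.
\end{exmp}

\section{Fixed Signatures and Large Cardinals}

We now ask when one signature suffices in Theorem \ref{thm:SP}. We first reduce the question to a compactness property. In this section $\kappa\ne\infty$.

A class $\m{X}$ is \textbf{determined by $Sg$} if every small prop-category validating the $Sg$-rules valid in $\m{X}$ belongs to $\SP(\m{X})$. It is \textbf{bounded} if it is determined by some signature. When only small members of $\FA$ are considered, \cite[Theorem 8]{BM} shows that being determined by $Sg$ means
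\[
\mathbb{U}_{Sg}\SP(\m{X})=\SP(\m{X}).
\]
We call $\m{X}$ \textbf{$\kappa$-compact} if every rule valid in $\m{X}$ has a subrule of size less than $\kappa$ valid in $\m{X}$.

\begin{prop}\label{prop:bdd}
A class $\m{X}$ is $\kappa$-compact if and only if $\SP_\kappa(\m{X})=\SP(\m{X})$. It is bounded if and only if it is $\kappa$-compact for some $\kappa$. For $\m{X}\subseteq\FA$, both statements remain true if only members of $\FA$ are considered.
\end{prop}
\begin{proof}
If $\m{X}$ is $\kappa$-compact, Theorem \ref{thm:SP} gives $\SP_\kappa(\m{X})=\SP(\m{X})$. If it is not, some valid rule has no valid subrule of size less than $\kappa$. By Lemma \ref{lem:real}, this rule fails in a $\kappa$-complete reduced product of members of $\m{X}$, and so in a small strict sub-prop-category of it. The latter lies in $\SP_\kappa(\m{X})\setminus\SP(\m{X})$, and it lies in $\FA$ if $\m{X}\subseteq\FA$.

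Suppose $\m{X}$ is determined by $Sg$, and take $\kappa>|Sg|+|\s{L}|+\aleph_0$. Every $Sg$-rule has size less than $\kappa$, so $\SP_\kappa(\m{X})=\SP(\m{X})$.

Conversely, suppose $\m{X}$ is $\kappa$-compact. Let $Sg$ be the disjoint union of one copy of each signature of size less than $\kappa$, up to renaming. A structure for one summand expands to $Sg$: interpret all other sorts as $1$, all other function symbols as maps to $1$ and all other relation symbols as $e$. So every rule of size less than $\kappa$ is valid in the same prop-categories as some $Sg$-rule. By Theorem \ref{thm:SP}, $\m{X}$ is determined by $Sg$.
\end{proof}

The \textbf{classical language} has the Boolean connectives and $\forall,\exists$, with $\otimes=\wedge$ and $e=\top$. A small prop-category in this language is \textbf{Tarskian} if it embeds in $(\Set,\s{P})$. The Tarskian prop-categories used below all lie in $\FA$. By Lemma \ref{lem:transport}, satisfaction in them is ordinary satisfaction, with empty sorts allowed. We identify a sentence $\phi$ with the sequent $\vdash\phi\ [\,]$. Let $\Fin$ be the countable Tarskian prop-category of hereditarily finite sets, with all functions and all subsets.

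\begin{exmp}
No single signature works for all classes. Let $\m{X}$ consist of the small strict sub-prop-categories of $(\Set,\s{P})$ whose objects have cardinality less than $\kappa$. The rule inferring $\bot$ from the distinctness of $\kappa$ constants is valid in $\m{X}$, but none of its subrules of size less than $\kappa$ is. Hence $\SP_{\kappa^+}(\m{X})\subsetneq\SP_\kappa(\m{X})$, and $\m{X}$ is not determined by any $Sg$ with $|Sg|+\aleph_0<\kappa$.
\end{exmp}

For uncountable $\delta$, a cardinal $\kappa$ is \textbf{$\delta$-strongly compact} if every proper $\kappa$-complete filter on any set extends to a $\delta$-complete ultrafilter \cite{BMag1}. Every larger cardinal then has the same property.

\textbf{Vop\v{e}nka's principle} says that every proper class of first-order structures in a common set-sized signature has two distinct members, one of which embeds elementarily in the other. Equivalently, there is no proper class of directed graphs between which the only homomorphisms are identities \cite[Chapter 6 and Appendix]{AR}.

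\begin{thrm}\label{thm:LC}\leavevmode
\begin{enumerate}
\item $\Fin$ is $\kappa$-compact if and only if $\kappa$ is $\omega_1$-strongly compact. Hence $\Fin$ is bounded if and only if an $\omega_1$-strongly compact cardinal exists.
\item The following are equivalent:
\begin{enumerate}
\item for every uncountable $\delta$ there is a $\delta$-strongly compact cardinal;
\item in every language, every set of small prop-categories is bounded;
\item every single Tarskian prop-category is bounded.
\end{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item Vop\v{e}nka's principle holds;
\item in every language, every class of prop-categories is bounded;
\item every class of Tarskian prop-categories is bounded.
\end{enumerate}
\end{enumerate}
\end{thrm}

The first two parts share two lemmas.

\begin{lem}\label{lem:upper}
Let $\m{X}$ be a set of small prop-categories. Let $\delta$ be uncountable and greater than $|\m{X}|$ and than $|\bA|$ for each $\bA\in\m{X}$. If $\kappa$ is $\delta$-strongly compact, then $\m{X}$ is $\kappa$-compact.
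\end{lem}
\begin{proof}
Suppose $(Sg,T,a)$ has no valid subrule of size less than $\kappa$. Take $I$, $\bA_i$, $S_i$ and $\m{F}$ from the proof of Lemma \ref{lem:real}, with $N=\{a\}$. Extend $\m{F}$ to a $\delta$-complete ultrafilter $\m{U}$.

There is a single $\bA\in\m{X}$ with $\bA_i=\bA$ for $\m{U}$-almost all $i$. Likewise, each sort or symbol of $Sg$ has a single interpretation in $\m{U}$-almost all $S_i$. These interpretations have matching types, since any finitely many of them occur together in some $S_i$. So they form an $Sg$-structure $S$ in $\bA$. On the finitely many sorts and symbols of any assertion, $S$ agrees with $\m{U}$-almost all $S_i$. Therefore $S$ satisfies $T$ and fails $a$.
\end{proof}

\begin{lem}\label{lem:select}
Let $\m{F}$ be a proper filter on $I$ and $V$ an infinite set. Suppose $v\colon V^I\to V$ satisfies
\[
f^{-1}(v(f))\cap g^{-1}(v(g))\cap Z\ne\emptyset\qquad\text{for all } f,g\in V^I \text{ and } Z\in\m{F}.
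\]
Then $\m{F}$ extends to a $|V|^+$-complete ultrafilter.
\end{lem}
\begin{proof}
Put $\m{U}=\{f^{-1}(v(f)):f\in V^I\}$. Any two members of $\m{U}$ intersect, and $\m{U}$ contains a piece of every partition of $I$ into at most $|V|$ pieces. In particular, it contains exactly one of $J$ and $I\setminus J$ for each $J\subseteq I$. If $J$ includes a member of $\m{U}$ or belongs to $\m{F}$, then $I\setminus J\notin\m{U}$, so $J\in\m{U}$.

Given $J_\xi\in\m{U}$ for $\xi<|V|$, partition $I$ into $\bigcap_\xi J_\xi$ and the sets $\bigcap_{\eta<\xi}J_\eta\setminus J_\xi$. Each of the latter misses a member of $\m{U}$. So $\bigcap_\xi J_\xi\in\m{U}$.
\end{proof}

Given such $\m{F}$ and $V$, call $(f,u,g,u')$ \textbf{forbidden} if $f^{-1}(u)\cap g^{-1}(u')$ is disjoint from some member of $\m{F}$. The hypothesis of Lemma \ref{lem:select} says that no $(f,v(f),g,v(g))$ is forbidden. If $\m{F}$ is $\kappa$-complete, intersecting the witnessing sets shows:
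\begin{itemize}
\item[($\dagger$)] For any fewer than $\kappa$ forbidden quadruples, there is $i\in I$ such that $(f(i),g(i))\ne(u,u')$ for each quadruple $(f,u,g,u')$ among them.
\end{itemize}

\begin{proof}[Proof of Part 1 of Theorem \ref{thm:LC}]
One direction is Lemma \ref{lem:upper} with $\delta=\omega_1$. Conversely, suppose $\Fin$ is $\kappa$-compact. Let $\m{F}$ be a proper $\kappa$-complete filter on $I$, and put $V=\omega$. Take a sort $\sigma_f$ for each $f\in\omega^I$, and let $\chi_n(\sigma)$ be the sentence saying that $\sigma$ has exactly $n$ elements. Let $T$ consist of the sequents
\[
\chi_m(\sigma_f),\ \chi_n(\sigma_g)\vdash\bot\qquad\text{for forbidden }(f,m,g,n).
\]
Any fewer than $\kappa$ of these have a model in $\Fin$: choose $i$ by ($\dagger$) and give $\sigma_f$ exactly $f(i)$ elements. By $\kappa$-compactness, the rule inferring $\bot$ from $T$ is not valid, so $T$ has a model in $\Fin$. Apply Lemma \ref{lem:select} with $v(f)=|\db{\sigma_f}|$.
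\end{proof}

For Part 2 we use the existence of arbitrarily large \textbf{rigid graphs}, that is, undirected loopless graphs whose only endomorphism is the identity \cite{VPH}, \cite[Chapter IV]{PT}. In such a graph, the neighborhood of a vertex $u$ is never contained in that of another vertex $u'$. Otherwise, moving $u$ to $u'$ and fixing everything else would be an endomorphism. So an infinite rigid graph has no isolated vertices, and distinct vertices have distinct neighborhoods.

\begin{proof}[Proof of Part 2 of Theorem \ref{thm:LC}]
Lemma \ref{lem:upper} and Proposition \ref{prop:bdd} show that (a) implies (b), and (b) clearly implies (c). Assume (c), fix $\delta$, and choose a rigid graph $(V,\sim)$ with $|V|\ge\delta$.

Let $M=V\sqcup\{0,1\}$. Define $\varepsilon\colon M^2\to M$ by $\varepsilon(x,y)=1$ if $x,y$ are adjacent vertices, and $\varepsilon(x,y)=0$ otherwise. Call a function $M^n\to M$ \textbf{basic} if it is a projection, a constant, or $\varepsilon(s,s')$ with each of $s,s'$ a projection or a constant. Since $\varepsilon$ vanishes when either argument lies in $\{0,1\}$, basic functions are closed under composition. Let $\bA$ be the Tarskian prop-category whose objects are the sets $M^n$, whose morphisms are tuples of basic functions, and whose predicates are all subsets. By (c), $\bA$ is $\kappa$-compact for some $\kappa$. We show that $\kappa$ is $\delta$-strongly compact.

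Let $\m{F}$ be a proper $\kappa$-complete filter on $I$. Take one sort, a binary function symbol $m$, and constants $\mathbf{0}$, $\mathbf{1}$, $c_u$ for $u\in V$ and $d_f$ for $f\in V^I$. Let $\theta(x,y)$ be $\forall z\,(m(x,z)=m(y,z))$. The theory $T$ consists of:
\begin{itemize}
\item[(i)] $\forall x\,(m(x,x)=\mathbf{0})$, and $m(c_u,c_{u'})=\mathbf{1}$ whenever $u\sim u'$;
\item[(ii)] $\forall x\forall y\,(m(x,y)=\mathbf{0}\vee m(x,y)=\mathbf{1})$;
\item[(iii)] $\exists z\,(m(d_f,z)=\mathbf{1})$ for each $f$;
\item[(iv)] $\theta(d_f,c_u),\ \theta(d_g,c_{u'})\vdash\bot$ for forbidden $(f,u,g,u')$.
\end{itemize}
Consider the rule inferring $\mathbf{0}=\mathbf{1}$ from $T$. Given a subrule of size less than $\kappa$, choose $i$ by ($\dagger$). Interpret the sort as $M$, and $m,\mathbf{0},\mathbf{1},c_u,d_f$ as $\varepsilon,0,1,u,f(i)$. On $V$ the formula $\theta$ then defines equality, so this structure refutes the subrule. By $\kappa$-compactness, $T$ has a model in $\bA$ with $\mathbf{0}\ne\mathbf{1}$. Let its sort be $M^n$, and identify symbols with their interpretations.

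Choose a coordinate $k$ with $\mathbf{0}_k\ne\mathbf{1}_k$, and let $t(x,y)$ be the $k$th component of $m(x,y)$. By (i), $t(x,x)$ is constantly $\mathbf{0}_k$, while $t$ also takes the value $\mathbf{1}_k$. So $t$ depends on both $x$ and $y$. Since $t$ is basic and $\varepsilon$ is symmetric, $t(x,y)=\varepsilon(x_j,y_l)$ for some coordinates $j,l$. If $j\ne l$, then $t(x,x)$ would not be constant. Hence $j=l$, and so $\mathbf{0}_k=0$ and $\mathbf{1}_k=1$.

Write $\pi(x)=x_j$. By (ii),
\[
m(x,y)=\begin{cases}\mathbf{1}&\text{if }\pi(x),\pi(y)\text{ are adjacent vertices},\\ \mathbf{0}&\text{otherwise.}\end{cases}
\]
In particular, $\pi(x)=\pi(y)$ implies $\theta(x,y)$. By (i) and the absence of isolated vertices, $u\mapsto\pi(c_u)$ is an endomorphism of $(V,\sim)$. It is therefore the identity. By (iii), $v(f):=\pi(d_f)$ belongs to $V$, and so $\theta(d_f,c_{v(f)})$ holds for all $f$. By (iv), no $(f,v(f),g,v(g))$ is forbidden. Lemma \ref{lem:select} now extends $\m{F}$ to a $\delta$-complete ultrafilter.
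\end{proof}

For Part 3 we restrict the predicates as well as the morphisms. Let $C$ be an abelian group, acting on $M_C=C\times\omega$ by translation in the first coordinate. Let $W_C$ be the group of permutations of $M_C$ that commute with this action. Define $\bA_C$ to have the sets $M_C^n$ as objects, tuples of projections as morphisms, and the $W_C$-invariant subsets as predicates. Invariant sets include the diagonals, and are closed under the Boolean operations, the quantifiers and preimages along projections. So $\bA_C$ is a Tarskian prop-category.

For an abelian group $B$, let $\rho_B$ be the following rule, with one sort and binary relation symbols $R_b$ for $b\in B$. Its premises are the first-order sentences saying that each $R_b$ is the graph of a function $g_b$, that $g_0=id$, that $g_b\circ g_{b'}=g_{b+b'}$, and that $g_b$ has no fixed point for $b\ne0$. Its conclusion says that the sort is empty. The translations of $M_B$ refute $\rho_B$ in $\bA_B$.

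\begin{lem}\label{lem:group}
If $B$ is torsion-free and $\rho_B$ fails in $\bA_C$, then $B$ embeds in $C^n$ for some finite $n$.
\end{lem}
\begin{proof}
Take a model of the premises, with sort $M_C^n$. Each $g_b$ is a bijection with invariant graph, so it commutes with $W_C$. Call a tuple \textbf{generic} if its entries lie in distinct $C$-orbits. The group $W_C$ acts transitively on generic tuples. Fix a generic $p\in M_C^n$.

Any point outside the $C$-orbits of the entries of $p$ is moved by an element of $W_C$ fixing $p$. Every such element fixes $g_b(p)$. Hence
\begin{equation}\label{eq:generic}
g_b(p)_k=h_k(b)+p_{s_b(k)}\qquad(1\le k\le n)
\end{equation}
for unique $h_k(b)\in C$ and a unique self-map $s_b$ of $\{1,\dots,n\}$. If $s_b$ were not surjective, some element of $W_C$ would fix $g_b(p)$ and move $p$, contradicting the injectivity of $g_b$. So $s_b$ is a permutation, and $g_b(p)$ is generic.

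By transitivity, \eqref{eq:generic} holds with any generic tuple in place of $p$. It follows that $s_{b+b'}=s_b\circ s_{b'}$, and hence that $s_b=id$ for $b\in n!B$. On the subgroup $n!B$, the map $b\mapsto(h_1(b),\dots,h_n(b))$ is therefore additive. It is injective because $g_b(p)\ne p$ for $b\ne0$. Since $B$ is torsion-free, $B\cong n!B$.
\end{proof}

We also need the main theorem of \cite{Prz}: there is a functor $\Phi$ from directed graphs to torsion-free abelian groups such that $\Hom(\Phi X,\Phi Y)$ is the free abelian group on $\Hom(X,Y)$.

\begin{proof}[Proof of Part 3 of Theorem \ref{thm:LC}]
Assume (a), and let $\m{X}$ be any class of prop-categories. Call a small $\bD\notin\SP(\m{X})$ \textbf{critical} if all its strict sub-prop-categories of smaller cardinality lie in $\SP(\m{X})$. Every small prop-category outside $\SP(\m{X})$ has a critical strict sub-prop-category: take one of least cardinality outside $\SP(\m{X})$.

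We claim that the cardinalities of the critical prop-categories have an upper bound. Otherwise, choose a proper class of them with pairwise distinct cardinalities. Regard each as a first-order structure on the disjoint union of its objects, morphisms and predicates, with relations for the order and for the graphs of all the operations. By (a), one member $\bD$ embeds elementarily in another member $\bD'$. Then $|\bD|<|\bD'|$, and $\bD$ is isomorphic to a strict sub-prop-category of $\bD'$. Since $\bD'$ is critical, $\bD\in\SP(\m{X})$, a contradiction.

Let $\lambda$ be such a bound and take $\kappa>\lambda+|\s{L}|+\aleph_0$. If $\SP_\kappa(\m{X})\ne\SP(\m{X})$, then $\SP_\kappa(\m{X})$ contains a critical $\bD$. Every $Sg_{\bD}$-rule has size less than $\kappa$, so $\bD$ validates all such rules valid in $\m{X}$. Remark \ref{rem:own} gives $\bD\in\SP(\m{X})$, again a contradiction. By Proposition \ref{prop:bdd}, $\m{X}$ is bounded. This proves (b), which clearly implies (c).

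Now suppose (a) fails. Apply $\Phi$ to a proper class of directed graphs with only identity homomorphisms. This gives a proper class $\m{B}$ of nonzero torsion-free abelian groups with no nonzero homomorphisms between distinct members. The members are pairwise nonisomorphic, so their cardinalities are unbounded. Put
\[
\m{X}=\{\bA_C:\text{no member of }\m{B}\text{ embeds in a finite power of }C\}.
\]
By Lemma \ref{lem:group}, $\rho_B$ is valid in $\m{X}$ for each $B\in\m{B}$.

Given uncountable $\kappa$, choose $B\in\m{B}$ with $|B|\ge\kappa$. Any subrule of $\rho_B$ of size less than $\kappa$ is a subrule of $\rho_C$ for some subgroup $C\le B$ with $|C|<\kappa$. It therefore fails in $\bA_C$. Moreover, $\bA_C\in\m{X}$. Indeed, $B$ is too large to embed in any $C^n$, and an embedding of another member of $\m{B}$ in $C^n$ would give a nonzero homomorphism from that member to $B$. Hence $\m{X}$ is not $\kappa$-compact for any $\kappa$, and (c) fails.
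\end{proof}

\section{Conclusion}

Once the signature is allowed to vary, closure under first-order consequence is given by the same operators as in universal algebra, whatever the quantifiers. Fixing the signature loses information, and Theorem \ref{thm:LC} measures the axioms needed to rule out this loss. For example, an $\omega_1$-strongly compact cardinal yields a measurable cardinal. So in the constructible universe, no signature determines even the logic of finite structures. Under Vop\v{e}nka's principle, every logic of the form $\vDash_{\m{X}}$ is determined by one signature.

The lower bound in Part 3 of Theorem \ref{thm:LC} uses one sort and only binary relation symbols. The lower bound in Part 2 uses one sort, constants and a binary function symbol. We do not know whether it too can be obtained with relation symbols alone.

\end{document}
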